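\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}
\newcommand{\N}{\mathcal N}
\newcommand{\Pa}{\mathcal P}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Ka}{\mathcal K}
\newcommand{\Wa}{\mathcal W}
\newcommand{\Ma}{\mathcal M}
\newcommand{\quot}{/\!\!/}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\parindent0pt \parskip1ex
\title{\bf Effective generation of semi-invariants on the nilpotent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Boos, the Borel semi-invariants of a nilpotent $n\times n$-matrix are generated by an infinite family of determinants. We study which sizes are needed. For every regular weight, the determinants of the smallest possible size already embed the GIT-quotient, so they generate the corresponding ring up to finite codimension. For all weights together, the required size grows exponentially with rate exactly $4^{1/5}$. The same rate governs the $U$-invariants of the nilpotent cones of all simple Lie algebras.
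\end{abstract}

\section{Introduction}
A first fundamental theorem describes an invariant ring by a family of functions which is usually infinite. In order to write down a quotient, one has to know how much of this family is needed.

We address this question for the conjugation action of the Borel subgroup $B\subset\GL_n(\mathbf C)$, and of its unipotent radical $U$, on the cone $\N$ of nilpotent matrices. M.~Boos \cite{Bo} proved that the semi-invariant ring is generated by the block determinants of \cite{BR}. No bound for their size is given there, and the quotients are determined for $n\le3$; see also \cite{T1}. Finite spanning sets for each single weight are given in \cite{T2,DT}.

The closest effective results concern quivers. Given a weight $\chi$, the semi-invariants of weight $c\chi$ have no common semistable zero once $c$ exceeds a bound which grows with $\chi$ \cite{DM1}, or quadratically with the dimension vector \cite{Be}. For all weights together, the bounds of H.~Derksen and V.~Makam \cite{DM2} are of order $n^{O(n)}$ for quivers which encode a flag in $\mathbf C^n$.

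Section \ref{back} collects the known facts we use. In Section \ref{trans}, the problem is translated to Kronecker modules with flags.

In Section \ref{zeros}, we regard the determinants as functions of their coefficients and study their zero sets. The dimension count is modelled on \cite{Pa,Be}. The additional ingredient is that Schubert cells are affine, which keeps families of submodules small.

Section \ref{one} contains the main result, Theorem \ref{main}: \emph{if the non-zero entries of $\chi$ are distinct, then the determinants of weight $\chi$ and minimal size define a closed embedding of the GIT-quotient.} Thus $c=1$ suffices for every $n$, also at strictly semistable points. This covers every dominant weight which does not extend to a larger parabolic subgroup, and the hypothesis cannot be omitted. For torus quotients of flag varieties, the absence of base points at $c=1$ is due to B.~Howard \cite{Ho}.

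All weights are treated together in Section \ref{all}. The least degree in which the invariants cut out the vertex of $\N\quot U$ is $4^{n/5}$ up to constant factors. Determinants of size $O(n^24^{n/5})$ generate the ring, and those of size less than $4^{\lfloor n/5\rfloor}$ do not. Section \ref{types} extends the degree bounds to all simple Lie algebras.

Two questions are left open: whether the finite codimension in Theorem \ref{main} is always zero, and whether the factor $n^2$ can be removed.

\section{Theoretical background}\label{back}
We work over $K=\mathbf C$ and assume $n\geq2$.

\subsection{Graded algebras}
Let $A$ be a finitely generated $\mathbf N$-graded domain of positive dimension with $A_0=K$. Let $\beta(A)$ be the least $e$ such that the elements of degree at most $e$ generate $A$, and $\sigma(A)$ the least $e$ such that $A$ is finite over the subalgebra they generate. Thus $\sigma(A)\le e$ if and only if the vertex is the only common zero in $\Spec A$ of the homogeneous elements of degrees $1,\dots,e$.

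\begin{lemma}\label{syz}
If $A$ has rational singularities, then $\sigma(A)\le\beta(A)\le\sigma(A)\dim A$.
\end{lemma}
\begin{proof}
The ring $A$ is Cohen--Macaulay and its Hilbert series has degree $a(A)<0$ \cite{Fl}. It is a finite module over a polynomial ring with variables of degree at most $\sigma(A)$. By \cite[Theorem 1]{De}, such a Cohen--Macaulay module is generated in degrees at most $\sigma(A)\dim A+a(A)$.
\end{proof}

\subsection{$U$-invariants}
Let $G$ be $\GL_n$ or a simple group, with Borel subgroup $B\supset U$ and nilpotent cone $\N$. The $B$-semi-invariants span the ring
\[R=K[\N]^U=\bigoplus_\chi R_\chi,\qquad R_\chi=\{f\mid f(g.N)=\chi(g)^{-1}f(N)\text{ for }g\in B\},\]
which we grade by polynomial degree. Our sign convention is opposite to that of \cite{Bo}. The sum runs over the dominant weights in the root lattice, all $R_\chi$ are finite-dimensional, and $R_0=K$ \cite{Ko}.

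The cone $\N$ has rational singularities \cite{He}, and this property passes to $U$-invariants \cite{Po} and to invariants of reductive groups \cite{Bt}. It therefore holds for $R$ and, if $\chi\ne0$, for
\[K[\N]^B_\chi=\bigoplus_{c\geq0}R_{c\chi}.\]
We grade the latter ring by $c$ and put $\N\quot_\chi B=\Proj K[\N]^B_\chi$.

\begin{lemma}\label{points}
The points of $\Spec R$ are the homomorphisms $p_{N,\Phi}$, where $N\in\N$ and $\Phi$ is a face of the dominant cone, which send $f\in R_\chi$ to $f(N)$ if $\chi\in\Phi$ and to $0$ otherwise.
\end{lemma}
\begin{proof}
We may take $G$ semisimple and simply connected. As $R=K[G\quot U\times\N]^G$, the map $G\quot U\times\N\to\Spec R$ is surjective. The variety $G\quot U$ is the orbit closure of the sum of the highest weight vectors of the fundamental representations, and its orbits are represented by the partial sums \cite{VP}. These give the points stated.
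\end{proof}

\subsection{Determinants}
Until Section \ref{types}, let $G=\GL_n$, $V=K^n$ and $F_k=\langle e_1,\dots,e_k\rangle$, and let $B$ be the stabilizer of this flag. The dominant cone is
\[D=\{\chi\in\mathbf R^n\mid\chi_1\geq\dots\geq\chi_n,\ \textstyle\sum\chi_k=0\},\]
and a \emph{weight} is a point of $D\cap\mathbf Z^n$. Put $|\chi|=\frac12\sum|\chi_k|$. A non-zero homogeneous element of $R_\chi$ has degree at least $|\chi|$.

We recall the functions of \cite{BR,Bo}. Choose integers $a_i,a'_j\in\{1,\dots,n\}$ with $\sum a_i=\sum a'_j=r$, and a matrix $\Pa$ of polynomials $\Pa_{ij}\in K[x]$. Let $N^\Pa$ be the block matrix whose block $(i,j)$ is the lower left $a_i\times a'_j$-corner of $\Pa_{ij}(N)$. The \emph{determinant} $f^\Pa(N)=\det N^\Pa$ of \emph{size} $r$ lies in $R_\chi$, where
\[\chi_k=\#\{j\mid a'_j\geq k\}-\#\{i\mid a_i>n-k\}.\]
In particular $r\geq|\chi|$. For a given weight $\chi\neq0$, equality is attained by
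\begin{equation}\label{min}
a_i=\#\{k\mid\chi_k\le-i\}\quad(1\le i\le-\chi_n),\qquad a'_j=\#\{k\mid\chi_k\geq j\}\quad(1\le j\le\chi_1).
\end{equation}
We need the theorem of \cite{Bo} in the following form; compare \cite[Theorem 1]{T2}.

\begin{lemma}\label{span}
The determinants with block sizes \eqref{min} span $R_\chi$.
\end{lemma}
\begin{proof}
Lift $f\in R_\chi$ to a highest weight vector in $K[\mathfrak{gl}_n]$ and put $r=|\chi|$. The linear form
\[l(\varphi)=\Big\langle\bigotimes_ie^*_{n-a_i+1}\wedge\dots\wedge e_n^*,\ \varphi\Big(\bigotimes_je_1\wedge\dots\wedge e_{a'_j}\Big)\Big\rangle\]
on $\End(V^{\otimes r})$ is a highest weight vector of the same weight. By complete reducibility, $f$ is the composite of an equivariant polynomial map $\mathfrak{gl}_n\to\End(V^{\otimes r})$ with $l$. By the first fundamental theorem \cite{Pr}, such maps are spanned over the $\GL_n$-invariants, which are constant on $\N$, by the maps $\pi\circ(N^{k_1}\otimes\dots\otimes N^{k_r})$ with $\pi\in S_r$.

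Here the $e$-th factor joins a column block $j(e)$ to a row block $i(e)$. Let $\Pa_{ij}$ be the sum of the $z_ex^{k_e}$ with $(i(e),j(e))=(i,j)$. Applying $l$ to the above map gives, up to sign, the coefficient of $z_1\cdots z_r$ in $f^\Pa$.
\end{proof}

\section{Translation to modules with flags}\label{trans}
\subsection{Stability}
We use King's notion of stability \cite{Ki} in the following form. For a subspace $W\subseteq V$ put $I(W)=\{k\mid W\cap F_k\ne W\cap F_{k-1}\}$. For $\psi\in\mathbf R^n$ write $\psi(I)=\sum_{k\in I}\psi_k$ and $\psi(W)=\psi(I(W))$. Summation by parts gives
\begin{equation}\label{mod}
\psi(W+W')+\psi(W\cap W')-\psi(W)-\psi(W')=\sum_{k<n}(\psi_k-\psi_{k+1})\delta_k,
\end{equation}
where $\delta_k\geq0$ is the codimension of $(W\cap F_k)+(W'\cap F_k)$ in $(W+W')\cap F_k$.

The \emph{submodules} for $N\in\N$ are the $N$-invariant subspaces. They define a rational polyhedral cone
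\[C(N)=\{\chi\in D\mid\chi(W)\le0\text{ for all submodules }W\}.\]
Fix a weight $\chi\neq0$. We call $N$ \emph{semistable} if $\chi\in C(N)$, and a submodule \emph{tight} if $\chi(W)=0$. For semistable $N$, sums and intersections of tight submodules are tight by \eqref{mod}.

We call $N$ \emph{polystable} if $V$ is a direct sum of tight coordinate submodules $E_b$, the \emph{blocks}, such that $\chi(W)<0$ for all submodules $0\ne W\subsetneq E_b$. Such an $N$ is semistable, by induction and the inequality $\chi(W)\le\chi(W\cap E_1)+\chi(W+E_1)$.

\begin{lemma}\label{limit}
\begin{enumerate}
\item If $f(N)\neq0$ for some $f\in R_\chi$, then $N$ is semistable.
\item Let $N$ be semistable and let $0=W_0\subset\dots\subset W_m=V$ be a maximal chain of tight submodules. Then $\overline{B.N}$ contains a polystable $N_0$ whose blocks have the index sets $I_b=I(W_b)\setminus I(W_{b-1})$. Moreover, there is $g\in B$ with $f(N_0)=f(g.N)$ for all $f\in K[\N]^B_\chi$.
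\end{enumerate}
\end{lemma}
\begin{proof}
Every chain of subspaces is $B$-conjugate to a chain of coordinate subspaces, so we may assume that the submodules in question are of this form.

For 1., let $\gamma(t)$ scale the basis vectors in a submodule $W$ by $t$. Then $\gamma(t).N$ is polynomial in $t$ and $f(\gamma(t).N)=t^{-\chi(W)}f(N)$, whence $\chi(W)\le0$.

For 2., let $\gamma(t)$ scale $e_k$ by $t^{-b}$ for $k\in I_b$. Then $\chi(\gamma(t))=1$, and $N_0=\lim_{t\to0}\gamma(t).N$ is block diagonal. It is polystable because the chain is maximal.
\end{proof}

\subsection{Kronecker modules}
Let $V_+$ and $V_-$ be spanned by the $e_k$ with $\chi_k>0$ and $\chi_k<0$, respectively. As in \cite{T2}, the lower left corners of $N,\dots,N^{n-1}$ define a map
\[\kappa\colon\N\to\Ka=\Hom(V_+,V_-)^{n-1}.\]
It is equivariant for the projection from $B$ to the upper triangular subgroup $B'$ of $G'=\GL(V_+)\times\GL(V_-)$.

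A submodule for $X=(X_d)_d\in\Ka$ is a subspace $W_+\oplus W_-\subseteq V_+\oplus V_-$ with $X_dW_+\subseteq W_-$ for all $d$. When working with $\Ka$, we omit the indices with $\chi_k=0$. The above definitions, as well as Lemma \ref{limit} and its proof, then apply to $\Ka$ and $B'$. All blocks now have dimension at least $2$.

If $N$ is semistable, so is $\kappa(N)$. Indeed, given a submodule $W_+\oplus W_-$, the space $W=K[N]W_+$ contains $W_+$ and its projection to $V_-$ lies in $W_-$. Hence $\chi(W_+\oplus W_-)\le\chi(W)\le0$.

Let $\Ha$ be the space of matrices $\Pa$ of the format \eqref{min} with entries in $\langle x,\dots,x^{n-1}\rangle$; other powers of $x$ do not contribute to $N^\Pa$. Substituting $X_d$ for $x^d$ defines a matrix $X^\Pa$, which is bilinear in $X$ and $\Pa$, and $N^\Pa=\kappa(N)^\Pa$. We also write $f^\Pa(X)=\det X^\Pa$.

Let $X$ be polystable and let $E$ be a sum of blocks. For $i,j\geq1$ let $E^j$ be the span of the $e_k\in E$ with $\chi_k\geq j$, and let $E^{-i}$ be the quotient of $E_-$ by the span of its basis vectors with $\chi_k>-i$. Then $X^\Pa$ restricts to a square matrix
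\[E^\Pa\colon\bigoplus_jE^j\to\bigoplus_iE^{-i}.\]
We put $\theta_b(\Pa)=\det E_b^\Pa$, so that $f^\Pa(X)=\pm\prod_b\theta_b(\Pa)$.

\section{Zero sets of the determinants}\label{zeros}
We keep $X$ and $E$. Let $\Wa_I$ be the variety of submodules $W\subseteq E$ with $I(W)=I$. A vector $w=(w_j)\in\bigoplus E^j$ \emph{generates} the smallest submodule containing all $w_j$.

\begin{lemma}\label{count}
The pairs $(\Pa,w)$ such that $E^\Pa w=0$ and $w$ generates a member of $\Wa_I$ form a set of dimension at most $\dim\Ha+\dim\Wa_I+\chi(I)$. Those for which $w$ generates $E$ form a vector bundle over an open subset of $\bigoplus E^j$.
\end{lemma}
\begin{proof}
If $w$ generates $W$, then it lies in $\bigoplus_j(W\cap E^j)$, which has dimension $\chi(W_+)$. The image of the linear map $\Pa\mapsto E^\Pa w$ is the direct sum of the images of $W_-$ in the $E^{-i}$, which has dimension $-\chi(W_-)$.
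\end{proof}

\begin{proposition}\label{nonvan}
In the situation of Lemma \ref{limit}.2, assume $\#I_b\le h$ for all $b$. Then some homogeneous $f\in R_{h^2\chi}$ of degree at most $h^3|\chi|$ satisfies $f(N)\ne0$.
\end{proposition}
\begin{proof}
We may replace $N$ by $N_0$, so that $N^h=0$. Apply Lemma \ref{limit}.2 to $\kappa(N)$, using a chain which refines its given decomposition. We obtain a polystable $X$ with blocks of dimension at most $h$.

For the submodules of a block we have $\dim\Wa_I+h^2\chi(I)\le0$. By Lemma \ref{count} for the weight $h^2\chi$, the pairs $(\Pa,w)$ with $w\neq0$ form a set of dimension at most $\dim\Ha$. Since $w$ can be rescaled, this set does not dominate $\Ha$. Thus all $\theta_b$ are non-zero, and $f^\Pa(N)\ne0$ for some determinant of size $h^2|\chi|$. The polynomial $f^\Pa(tN)$ has degree at most $h^3|\chi|$ in $t$, so a suitable homogeneous component of $f^\Pa$ works.
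\end{proof}

\emph{For the rest of this section, the non-zero entries of $\chi$ are pairwise distinct.} For tight $W,W'$, all $\delta_k$ in \eqref{mod} then vanish, so $I(W\cap W')=I(W)\cap I(W')$. Taking $W'=E_b$ shows that every tight submodule is a sum of blocks.

\begin{lemma}\label{dim}
If $\Wa_I\neq\emptyset$, then $\dim\Wa_I+\chi(I)\le0$. The inequality is strict if $\chi(I)<0$ and at most one block of $E$ has dimension $2$.
\end{lemma}
\begin{proof}
The variety $\Wa_I$ is closed in a Schubert cell, hence affine. If a component has dimension $d>0$, its boundary in the Grassmannian is therefore non-empty of dimension $d-1$. This boundary consists of submodules in smaller cells $I'$, and $\chi(I')\geq\chi(I)+1$. After $d$ such steps we reach a submodule $W_0$ with $0\geq\chi(W_0)\geq\chi(I)+d$.

Assume $d=-\chi(I)>0$. Then $W_0$ is tight and every step raises $\chi$ by exactly $1$. The last step provides a submodule $W$ with $\chi(W)=-1$ such that $I(W)$ and $I(W_0)$ differ by the exchange of one element. Put $L=W\cap W_0$ and write $W+W_0=W_0\oplus J$, with $J$ contained in the sum of the remaining blocks. Then $\dim J=\dim W_0/L>0$, and \eqref{mod} reads
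\[\chi(L)+\chi(J)+1=\sum_k(\chi_k-\chi_{k+1})\delta_k.\]
Hence $\delta=\sum\delta_k$ is $0$ or $1$. By the definition of the $\delta_k$, the set $I(L)\cup I(J)$ arises from $I(W)$ by changing at most $\delta$ elements. As $I(J)$ is disjoint from $I(W_0)$, we get $\dim J\le1+\delta$.

If $\delta=0$, then $L$ or $J$ is tight. This gives a block of dimension $1$, which is impossible. If $\delta=1$, both are tight, and $J$ and $W_0/L$ give two different blocks of dimension $2$.
\end{proof}

We call $w\in\bigoplus E^j$ \emph{spanning} if $E^j=\langle w_{j'}\mid j'\geq j\rangle$ for all $j$. Spanning covectors $u\in\bigoplus(E^{-i})^*$ are defined in the same way. Since $\dim E^j/E^{j+1}\le1$, a general $w$ is spanning. It then generates $E$, by semistability.

For a non-empty set $S$ of blocks, let $E_S$ be their sum and let $\Theta_S\subset\Ha$ be the common zero set of the $\theta_b$ with $b\in S$.

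\begin{proposition}\label{inter}
\begin{enumerate}
\item The set $\Theta_S$ has pure codimension $\#S$. In particular, no $\theta_b$ with $b\notin S$ vanishes on a component of it.
\item Assume that at most one block in $S$ has dimension $2$. Then $\Theta_S$ is irreducible. For general $\Pa\in\Theta_S$, each $E_b^\Pa$ with $b\in S$ has corank $1$, and there are spanning $w,u$ with $E_S^\Pa w=0$ and $uE_S^\Pa=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Z$ be the set of pairs $(\Pa,w)$ such that $E_S^\Pa w=0$ and $w$ has a non-zero component in every block of $S$. By Lemmas \ref{count} and \ref{dim}, $\dim Z\le\dim\Ha$. The fibre of $Z$ over $\Pa\in\Theta_S$ has dimension equal to the corank of $E_S^\Pa$, which is at least $\#S$. On the other hand, $\Theta_S$ contains $0$ and is defined by $\#S$ equations. This proves 1.\ and the claim on coranks. It also shows that every component of $\Theta_S$ is dominated by a component of $Z$ of dimension $\dim\Ha$.

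For $(\Pa,w)\in Z$, the submodule generated by $w$ is either $E_S$ or not tight. Under the assumption of 2., the second case has dimension less than $\dim\Ha$. So $Z$ has just one component of dimension $\dim\Ha$, given by the vector bundle of Lemma \ref{count}. Thus $\Theta_S$ is irreducible and a general $w$ is spanning. Transposing all matrices gives the claim on $u$.
\end{proof}

Each block has a \emph{standard} spanning vector $w^b$: its $j$-th component is $e_k$ if $e_k\in E_b$ and $\chi_k=j$, and $0$ if there is no such $k$. The standard covector $u^b$ is formed likewise from the $e_k^*$. For a set $T$ of blocks, we define the linear space
\[\Ha_T=\{\Pa\in\Ha\mid E_b^\Pa w^b=0\text{ and }u^bE_b^\Pa=0\text{ for all }b\in T\}.\]
The entries of $\chi$ on a block of dimension $2$ are $a,-a$ for some $a>0$, its \emph{level}. We number the blocks so that those of dimension greater than $2$ come first, followed by the others in order of decreasing level.

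\begin{lemma}\label{special}
Let $b$ be the last element of $T$. For general $\Pa\in\Ha_T$, the matrix $E_b^\Pa$ has corank $1$ and all $E_{b'}^\Pa$ with $b'>b$ are invertible.
\end{lemma}
\begin{proof}
The conditions are open in $\Ha_T$, so one example suffices. Obtain $T'$ from $T$ by removing the blocks of dimension $2$ other than $b$, and take $\Pa\in\Theta_{T'}$ general. By Proposition \ref{inter}, it has the required ranks and spanning null vectors $w,u$.

An invertible triangular substitution $w_j\mapsto\sum_{j'\geq j}g_{jj'}w_{j'}$ takes $w$ to the sum of the standard vectors of the blocks in $T'$, and similarly for $u$. The corresponding column and row operations on $\Pa$ do not change the rank on any block. So we may assume $\Pa\in\Ha_{T'}$.

For the level $a$ of each removed block, replace the $a$-th row and the $a$-th column of $\Pa$ by zero. For any block $c$, the equation $E_c^\Pa w^c=0$ is a separate linear condition on each row of $\Pa$, and it involves only the columns $j=\chi_k$ with $e_k\in E_c$. The transposed statement holds for $u^c$. Hence the new matrix lies in $\Ha_T$.

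If a block was removed at all, every $b'\geq b$ has dimension $2$ and a level $a'$ smaller than all removed levels. Then $E_{b'}^\Pa$ depends only on the $\Pa_{ij}$ with $i,j\le a'$ and is unchanged.
\end{proof}

\section{Generation for one weight and the GIT-quotient}\label{one}
\begin{theorem}\label{main}
Let $\chi\ne0$ be a weight whose non-zero entries are pairwise distinct.
\begin{enumerate}
\item The determinants of weight $\chi$ and size $|\chi|$ define a closed embedding $\N\quot_\chi B\hookrightarrow\mathbf P(R_\chi^*)$.
\item They generate a subalgebra of finite codimension in $K[\N]^B_\chi$.
\item The whole ring $K[\N]^B_\chi$ is generated by the determinants of weight $c\chi$ and size $c|\chi|$ with $c\le\binom{n-1}2+1$.
\end{enumerate}
\end{theorem}
The size in 1.\ and 2.\ is optimal, since a smaller determinant cannot have weight $c\chi$ with $c>0$.

\begin{proof}
Let $\Ma$ be $\Proj$ of the ring of $B'$-semi-invariants on $\Ka$ with weights in $\mathbf N\chi$. It is the GIT-quotient of $G'\times^{B'}\Ka\cong G'/B'\times\Ka$ by $G'$ with respect to an ample line bundle, and it is projective. By Lemma \ref{span}, the map $\kappa$ embeds $\N\quot_\chi B$ as a closed subscheme of $\Ma$. For 1., it suffices to show that the $f^\Pa$ with $\Pa\in\Ha$ embed $\Ma$.

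By Lemma \ref{limit}, each point of $\Ma$ is represented by a polystable $X$. All $\theta_b$ are non-zero by Proposition \ref{inter}, so the $f^\Pa$ have no common zero. They define a finite morphism $\iota$ on $\Ma$.

\textbf{Claim 1:} Polystable points $X,X'$ with the same image under $\iota$ are $B'$-conjugate.

By Proposition \ref{inter}, the zero set of $\theta_b$ is irreducible. At a general point of it, the gradient of $\theta_b$ is a non-zero multiple of $(u_iX_dw_j)_{i,j,d}$ with $w,u$ spanning. Regard $w$ as a surjection onto $(E_b)_+$ and $u$ as an injection of $(E_b)_-$. By semistability, the $X_d$ have no common kernel and their images span $(E_b)_-$. Hence
\[\ker w=\bigcap_d\ker(uX_dw),\qquad\operatorname{im}u=\sum_d\operatorname{im}(uX_dw).\]
In particular, the gradient is non-zero, so $\theta_b$ is irreducible. Moreover, the gradient determines the module $E_b$ together with $w$ and $u$ up to isomorphism and scalars; this is the uniqueness of minimal realizations familiar from control theory. As $w,u$ are spanning, it also determines all $E_b^j$ and $E_b^{-i}$.

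The products $\prod\theta_b$ for $X$ and $X'$ are proportional. By unique factorization, their blocks are therefore matched by isomorphisms which respect these filtrations. Together, these isomorphisms form an element of $B'$. This proves Claim 1.

\textbf{Claim 2:} The differential of $\iota$ is injective at every point.

Let $X$ be polystable. By Lemma \ref{limit} and Claim 1, its orbit is closed in the semistable locus. Its stabilizer is the torus $H$ which scales the blocks. Indeed, an upper triangular homomorphism $E_b\to E_{b'}$ maps $\ker E_b^\Pa$ to $\ker E_{b'}^\Pa$. For general $\Pa\in\Theta_{\{b\}}$, the first kernel is a line which generates $E_b$, and the second is zero if $b'\ne b$.

Let $\Sigma=\bigoplus\Sigma_{bb'}$ be a complement in $\Ka$ to the tangent space of $B'.X$, where $\Sigma_{bb'}$ consists of tuples of maps from $E_{b'}$ to $E_b$. By Luna's slice theorem \cite{Lu}, the map $Y\mapsto X+Y$ induces an \'etale map from a neighbourhood of $0$ in $\Sigma\quot H$ to $\Ma$. The maximal ideal $\mathfrak m\subset K[\Sigma]^H$ of $0$ is generated by the \emph{cycles}
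\[y_{b_1b_2}y_{b_2b_3}\cdots y_{b_kb_1}\qquad(y_{bb'}\in\Sigma_{bb'}^*,\ b_1,\dots,b_k\text{ distinct}).\]
Let $C_S$ be the span of the cycles with $\{b_1,\dots,b_k\}=S$. Suppose that $0\neq\tau\in(\mathfrak m/\mathfrak m^2)^*$ lies in the kernel of $d\iota$.

If all $G_b=(E_b^\Pa)^{-1}$ exist, then $\log\det=\tr\log$ gives
\[\log\frac{f^\Pa(X+Y)}{f^\Pa(X)}\equiv\sum(-1)^{k-1}\tr\big(G_{b_1}Y^\Pa_{b_1b_2}G_{b_2}\cdots G_{b_k}Y^\Pa_{b_kb_1}\big)\pmod{\mathfrak m^2}.\]
The sum runs over sequences of distinct blocks up to rotation. The value of $\tau$ on the left side does not depend on $\Pa$. Collecting terms, we obtain
\begin{equation}\label{rel}
\sum_{S'\neq\emptyset}\Psi_{S'}\big(\Pa;(G_b)_{b\in S'}\big)=\text{constant}.
\end{equation}
Here $\Psi_{S'}$ is polynomial in $\Pa$, linear in each $G_b$ with $b\in S'$, and zero if $\tau(C_{S'})=0$.

Among the sets $S$ with $\tau(C_S)\ne0$, choose the one whose indicator vector is lexicographically largest. We show, for every non-empty initial segment $T$ of $S$ and general $\Pa\in\Ha_T$, that
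\begin{equation}\label{res}
\sum_{S'\supseteq T}\Psi_{S'}\big(\Pa;(w^bu^b)_{b\in T},(G_b)_{b\in S'\setminus T}\big)=0.
\end{equation}
For $T=\emptyset$ we start from \eqref{rel} instead. Suppose that the identity for $T$ is known, and let $b$ be the next element of $S$. By the choice of $S$, its non-zero terms involve only inverses $G_{b'}$ with $b'\geq b$. Multiply it by $\theta_b$. By Lemma \ref{special}, the result is regular at a general point of $\Ha_{T\cup\{b\}}$. At this point the terms with $b\notin S'$ vanish, and the adjugate $\theta_bG_b$ is a non-zero multiple of $w^bu^b$. This yields \eqref{res} for $T\cup\{b\}$.

For $T=S$, only the term $S'=S$ remains. Put $y_{bb'}(Y)=u^bY^\Pa_{bb'}w^{b'}$. We have shown that
\begin{equation}\label{last}
\tau\Big(\sum y_{b_1b_2}\cdots y_{b_kb_1}\Big)=0\qquad\text{for all }\Pa\in\Ha_S,
\end{equation}
the sum being over the cyclic orders of $S$.

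The forms $y_{bb'}\in\Sigma^*_{bb'}$ with $b,b'\in S$ can be prescribed freely. To see this, extend their sum to a linear form $y$ on $\Hom((E_S)_+,(E_S)_-)^{n-1}$ which vanishes on the tangent space of the orbit. Let the coefficient of $x^d$ in $\Pa_{-\chi_k,\chi_l}$ be the coefficient of $(Y_d)_{kl}$ in $y$, and let all other entries of $\Pa$ be zero. This $\Pa$ yields the given forms. Every coordinate of $E_b^\Pa w^b$ or $u^bE_b^\Pa$ is trivially zero or equals $y(gX)$ or $y(Xg)$ for an upper triangular matrix unit $g$. So $\Pa\in\Ha_S$.

Choosing $y$ supported on a single cycle, we get $\tau(C_S)=0$ from \eqref{last}. This contradiction proves Claim 2.

Thus $\iota$ is finite, injective and unramified, which proves 1. The ring $K[\N]^B_\chi$ is a finite module over the subalgebra $K[R_\chi]$. By 1., the quotient module defines the zero sheaf on $\mathbf P(R_\chi^*)$, which proves 2. Finally, the generic normal form of \cite{BR} has dimension $\binom{n-1}2$, so the ring has dimension at most $\binom{n-1}2+1$. Lemma \ref{syz} with $\sigma=1$ gives 3.
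\end{proof}

\begin{example}
For $\chi=(1,0,-1)$, the embedding is $N\mapsto(N_{3,1}:(N^2)_{3,1})$. This recovers the quotient $\mathbf P^1$ of \cite{Bo}.
\end{example}

\begin{example}
Part 1.\ fails for $\chi=(1,1,1,-1,-1,-1)$. By \cite{Ko}, $\dim R_{c\chi}$ is the zero weight multiplicity of the irreducible module with highest weight $c\chi$. So our ring has the Hilbert series $(1+t^2)/(1-t)^5$ of the invariants of six points in the plane \cite{DO}. An embedding into $\mathbf P^4$ would be an isomorphism, although the degree is $2$.
\end{example}

\section{Generation of the $U$-invariant ring}\label{all}
Following \cite{DM2}, we pass to the extremal rays of the cones $C(N)$ and estimate them by Cramer's rule. The equations of a ray come from disjoint blocks, and this allows a sharp estimate.

\begin{lemma}\label{ray}
Let $\chi\in C(N)$ be a weight, and let $\psi\in\mathbf R^n$ satisfy $\psi_k=\psi_l$ whenever $\chi_k=\chi_l$. Then
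\[\psi(W+W')+\psi(W\cap W')=\psi(W)+\psi(W')\]
for all tight $W,W'$. If $\psi$ vanishes on a maximal chain $(W_b)$ of tight submodules, then $\chi\pm\varepsilon\psi\in C(N)$ for small $\varepsilon$.
\end{lemma}
\begin{proof}
By \eqref{mod} for $\chi$, we have $\delta_k=0$ whenever $\chi_k>\chi_{k+1}$. This gives the first claim. Let $W$ be tight. Then $(W\cap W_b)+W_{b-1}$ equals $W_{b-1}$ or $W_b$, so $\psi(W\cap W_b)=\psi(W\cap W_{b-1})$ for all $b$. Hence $\psi(W)=0$. Thus $\psi$ satisfies with equality all defining inequalities of $C(N)$ which are equalities at $\chi$.
\end{proof}

\begin{lemma}\label{arith}
Let $z\in\mathbf Z^n$ have coprime entries, and let $I_1,\dots,I_m$ be disjoint index sets with $z(I_b)=0$. Assume that the multiples of $z$ are the only real solutions of the equations $y(I_b)=0$ together with all equations $y_k=\pm y_l$ which hold for $z$, including those with $k=l$. Let $h$ be the maximum of the numbers $n_b=\#I_b$ and $n-\sum n_b$. Then
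\[h^3\sum_k|z_k|\le C_0\,4^{n/5}\]
for an absolute constant $C_0$.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_p$ be the distinct non-zero values of the $|z_k|$, and let $M$ be the largest. Write each equation $z(I_b)=0$ as a linear relation among the $v_q$. By assumption, $p-1$ of these relations form an integer matrix $A$ with kernel $\mathbf Rv$. The absolute values in row $b$ add up to at most $n_b$. The signed maximal minors of $A$ form a non-zero integer multiple of $v$.

Call row $b$ \emph{regular} if $n_b=5$ and its non-zero entries have absolute values $4$ and $1$. Let $m_0$ be the number of regular rows and $e_1$ the number of other rows with $n_b=5$. Write $e=n-5m_0=5e_1+e_2$. We estimate $M$ in two ways.

Any $j\geq1$ rows meet at least $j+1$ columns, since they are independent and annihilate $v$. So in every square submatrix, some row has lost a non-zero entry. Expanding along this row and iterating gives $M\le\prod(n_b-1)$, the product being over the rows. As $k-1\le3^{k/4}$ for positive integers $k\neq5$, we get
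\begin{equation}\label{est1}
M4^{-n/5}\le\alpha^{e_2},\qquad\alpha=3^{1/4}4^{-1/5}<1.
\end{equation}

A regular row joins two columns with values $v_q$ and $4v_q$, and different rows join different pairs. The resulting graph on the columns is a disjoint union of $p-m_0$ paths, one more than the number of irregular rows. The rows of a path with $l$ edges have Gram determinant $1+16+\dots+16^l\le\frac{16}{15}16^l$. An irregular row has squared length at most $13$ if $n_b=5$, and at most $n_b^2$ in any case. The Cauchy--Binet formula and Fischer's inequality give $M^2\le\det AA^{\mathsf T}\le4\cdot16^{m_0}14^{e_1}4^{e_2}$, whence
\begin{equation}\label{est2}
M4^{-n/5}\le2\,(7/8)^{e_1/2}\,2^{e_2}.
\end{equation}

A weighted geometric mean of \eqref{est1} and \eqref{est2}, with a small weight on the latter, shows $M\le2\vartheta^e4^{n/5}$ for an absolute $\vartheta<1$. The blocks of one path contribute at most $\frac83M$ to $\sum|z_k|$, and there are at most $e/2+1$ paths. So $\sum|z_k|\le3(e+1)M$. Finally $h\le e+5$, and $(e+5)^3(e+1)\vartheta^e$ is bounded.
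\end{proof}

\begin{theorem}\label{global}
There is an absolute constant $C$ such that $R=K[\N]^U$ satisfies
\[4^{\lfloor n/5\rfloor}\le\sigma(R)\le C\,4^{n/5}\qquad\text{and}\qquad\sigma(R)\le\beta(R)\le Cn^24^{n/5}.\]
The ring is generated by the determinants of size at most $Cn^24^{n/5}$, but not by those of size less than $4^{\lfloor n/5\rfloor}$.
\end{theorem}
\begin{proof}
Let $p_{N,\Phi}$ be different from the vertex. By Lemma \ref{limit}, the face $C(N)\cap\Phi$ of $C(N)$ is non-zero. Let $\chi$ be the smallest non-zero weight on one of its extremal rays, and take the sets $I_b$ of Lemma \ref{limit}.2. By Lemma \ref{ray} and extremality, Lemma \ref{arith} applies to $z=\chi$. Proposition \ref{nonvan} now gives an element of positive degree at most $C_04^{n/5}$ which does not vanish at $p_{N,\Phi}$. This bounds $\sigma(R)$. Lemma \ref{syz} bounds $\beta(R)$, and Lemma \ref{span} gives the bound on the size.

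For the lower bounds we may assume $m=\lfloor n/5\rfloor\geq1$. We use a geometric progression, as in \cite[Section 9]{DM2}. For $b=1,\dots,m$, take four entries $(-4)^{b-1}$ and one entry $(-4)^b$. Add $n-5m$ zeros and sort to obtain a weight $\lambda$ with $|\lambda|\geq4^m$. The groups of five and the single zeros partition the indices into sets $I_b$. Let $N$ send each basis vector of a set $I_b$ to the next one, and the last one to zero.

The submodules of a block are spanned by its final segments, so $N$ is polystable for $\lambda$. Let $\Phi$ be the smallest face of $D$ containing $\lambda$. By Proposition \ref{nonvan}, $p_{N,\Phi}$ is not the vertex.

Suppose that $p_{N,\Phi}(R_\chi)\ne0$. Then $\chi$ is constant wherever $\lambda$ is. Also $\chi(I_b)=0$, because scaling a block fixes $N$. These equations force $\chi\in\mathbf N\lambda$. Hence every semi-invariant whose weight satisfies $0<|\chi|<4^m$ vanishes at $p_{N,\Phi}$, and both lower bounds follow.
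\end{proof}

\begin{example}
For $n=6$, the same argument with the groups $(1,1,-2)$ and $(4,-2,-2)$ shows that a generator is needed whose weight is a multiple of
\[(4,1,1,-2,-2,-2)=(3,0,0,-1,-1,-1)+(1,1,1,-1,-1,-1).\]
So the indecomposable weights, which suffice for $n\le3$, do not suffice in general.
\end{example}

\section{Other simple Lie algebras}\label{types}
\begin{theorem}
There is an absolute constant $C$ with the following property. For every simple group $G$ of rank $\ell$, the ring $R_G$ of $U$-invariants on its nilpotent cone satisfies
\[C^{-1}4^{\ell/5}\le\sigma(R_G)\le C\,4^{\ell/5}\qquad\text{and}\qquad\sigma(R_G)\le\beta(R_G)\le C\ell^24^{\ell/5}.\]
\end{theorem}
\begin{proof}
By Lemma \ref{syz}, it suffices to treat $\sigma$. Type $A$ is Theorem \ref{global}, and finitely many groups can be absorbed into $C$. So let $G$ be $\mathrm{SO}(V)$ or $\mathrm{Sp}(V)$ for an antidiagonal form, with Borel subgroup $B\cap G$ and $\ell=\lfloor n/2\rfloor$.

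Put $k^*=n+1-k$. Extend $\mu\in\mathbf R^\ell$ to $\tilde\mu\in\mathbf R^n$ by $\tilde\mu_{k^*}=-\tilde\mu_k$. Restriction maps $R_{\tilde\mu}$ to $(R_G)_{2\mu}$. Since $I(W^\perp)=\{k\mid k^*\notin I(W)\}$, we have $\tilde\mu(W^\perp)=\tilde\mu(W)$.

\textit{Upper bound.} Let $p_{N,\Phi}$ be non-zero on $(R_G)_\mu$ with $\mu\neq0$. Using the diagram automorphism in type $D$, we may assume $\mu_\ell\geq0$, that is, $\tilde\mu\in D$.

By the Bruhat decomposition, an isotropic submodule $W$ is conjugate under $B\cap G$ to a coordinate subspace. Scaling the indices in $I(W)$ by $t$ and those in $I(W)^*$ by $t^{-1}$ shows $\tilde\mu(W)\le0$, as in Lemma \ref{limit}. For an arbitrary submodule, \eqref{mod} with $W'=W^\perp$ gives $\tilde\mu(W)\le\tilde\mu(W\cap W^\perp)\le0$. So $\Phi$ meets the cone $\{\nu\mid\tilde\nu\in C(N)\}$ in a non-zero face. Let $\lambda$ be the smallest non-zero integer point on an extremal ray of this face.

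For the weight $\tilde\lambda$, choose a maximal chain $0=W_0\subset\dots\subset W_m$ of isotropic tight submodules, with index sets $I_b=I(W_b)\setminus I(W_{b-1})$. Complete it to a maximal chain of tight submodules by adding the $W_b^\perp$ and submodules between $W_m$ and $W_m^\perp$. Choose $J\supseteq I(W_m)$ consisting of one index from each pair $k\neq k^*$.

We claim that Lemma \ref{arith} applies to $z=\tilde\lambda|_J\in\mathbf Z^\ell$. A solution $y$ of its equations extends to a vector $\tilde\nu$ which is constant wherever $\tilde\lambda$ is, and which vanishes on all $W_b$ and $W_b^\perp$. A tight $W$ between $W_m$ and $W_m^\perp$ satisfies $W\cap W^\perp=W_m$ by maximality. So the first part of Lemma \ref{ray} gives $2\tilde\nu(W)=0$. The second part and extremality give $\nu\in\mathbf R\lambda$, as claimed.

With $h$ as in Lemma \ref{arith}, all steps of the completed chain have dimension at most $2h+1\le3h$. Proposition \ref{nonvan} and restriction give an element of positive degree at most $27C_04^{\ell/5}$ which does not vanish at $p_{N,\Phi}$.

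\textit{Lower bound.} Let $\ell\geq5$, and let $z\in\mathbf Z^\ell$ be the weight constructed in the proof of Theorem \ref{global}. Let $\lambda$ list the $|z_k|$ in decreasing order. Choose $J$, again with one index from each pair, so that $\tilde\lambda|_J$ is a permutation of $z$. Let $N$ act on the indices in $J$ as in that proof, on those in $J^*$ by the negative adjoint, and by zero on a middle index.

Then $N$ lies in the Lie algebra of $G$ and is polystable for $\tilde\lambda$. For the smallest face $\Phi$ containing $\lambda$, the point $p_{N,\Phi}$ is not the vertex, by Proposition \ref{nonvan}. Scaling $I_b$ by $t$ and $I_b^*$ by $t^{-1}$ fixes $N$. As before, only weights in $\mathbf N\lambda$ survive at this point. The non-zero ones occur only in degrees at least $\frac12\sum\lambda_k\geq4^{\lfloor\ell/5\rfloor}$.
\end{proof}

\end{document}
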